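\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Systems of Parabolic Equations with Delays: A Criterion for Continuous Dependence and the Exact Regularization Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the solutions of linear parabolic systems with delay to depend continuously on their coefficients in the weak-* topology of $L_\infty$. It replaces the almost everywhere convergence of the second order, first order and boundary coefficients assumed by Kryspin and Mierczy\'nski. Under this condition the dependence is continuous from $L_p\times L_r(L_p)$ into $L_q$ for all $1\le p\le q\le\infty$ and $1\le r\le\infty$. (For $q=\infty$ on an irregular domain, the convergence is locally uniform.) The continuity holds after a waiting time which we determine exactly, and which never exceeds $\lceil N/2\rceil$ delays in dimension $N$.
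\end{abstract}

\noindent{\small\textbf{\textit{MSC.}} Primary 35R10, 35B30, 35B65. Secondary 35B27.}

\section{Introduction}

A nonautonomous equation is usually made into a skew-product dynamical system by adjoining to it the closure of the time translates of its coefficients. This closure should be compact, and the solutions should vary continuously over it. For bounded measurable coefficients the weak-* topology gives compactness for free, so the whole question is one of continuity.

We study this question for the system
\begin{equation}\label{eq:main}
\begin{aligned}
\p_t u^k={}&\Div(A^k\nabla u^k+g^ku^k)+b^k\cdot\nabla u^k\\
&+\sum_{l=1}^n c_0^{kl}u^l(t,x)+\sum_{l=1}^n c_1^{kl}u^l(t-1,x),\qquad 1\le k\le n,
\end{aligned}
\end{equation}
for $s<t\le T$ and $x$ in a bounded domain $D\subset\RR^N$. Each component satisfies a Dirichlet condition or a Robin condition with a coefficient $d^k\ge0$. All coefficients depend on $(t,x)$. The initial value and the initial history form an element of
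\[
X_{p,r}:=L_p(D)^n\times L_r((-1,0),L_p(D)^n).
\]

Equations without delay are treated in \cite{MS}, and scalar equations with a variable delay in \cite{KM23}. The strongest result known to us for \eqref{eq:main} is due to M.~Kryspin and J.~Mierczy\'nski \cite[Thms.~1.1 and 5.1]{KM}. They prove that the solution, with values in $L_q(D)^n$ and after a waiting time, depends continuously on the coefficients and on the data in $X_{p,r}$, provided $q<\infty$ and $r>1$. Their assumption (DA5) requires that weak-* convergence force $A^k$, $g^k$, $b^k$ and $d^k$ to converge almost everywhere. Their waiting time is zero if $\frac N2(\frac1p-\frac1q)<\frac1{r'}$, and is $\lceil Nr'\rceil$ in general, where $r'=r/(r-1)$ \cite[Props.~5.6 and 5.10]{KM}. The later papers \cite{Kr,Sh1,Sh2} concern a different question, the dependence on a measure describing the delay.

One would like to delete (DA5) altogether. This is impossible, even when the principal part is the Laplacian. We find instead the exact condition that has to take its place. We also remove the restrictions on the exponents and find the exact waiting time.

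\medskip
The paper is organized as follows. Section~\ref{s:not} contains notation and two general lemmas, and Section~\ref{s:ass} the assumptions. In Section~\ref{s:scalar} we decide when the uncoupled equations converge. In Section~\ref{s:mild} we expand the solutions of \eqref{eq:main} according to the number of delays, prove the main theorems, and give examples.

To summarize the results, put
\begin{equation}\label{eq:Theta}
\begin{gathered}
\sigma=\sigma(p,q):=\frac N2\Bigl(\frac1p-\frac1q\Bigr),\qquad \kappa:=\sigma+\frac1r,\\
\Theta:=\begin{cases}
\kappa-1&\text{if }\kappa\in\{1,2,\dots\}\text{ and either }r=1\text{ or }r\le q<\infty,\\
\lfloor\kappa\rfloor&\text{otherwise.}
\end{cases}
\end{gathered}
\end{equation}
Let $Z_q:=L_q(D)^n$ for $q<\infty$. Let $Z_\infty:=C(\bar D)^n$ if $D$ satisfies the density condition (R) of Section~\ref{s:ass}, as Lipschitz domains do. Otherwise let $Z_\infty:=C(D)^n$ with locally uniform convergence.

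\begin{theorem}
Let $Y$ be a bounded, weak-* closed set of coefficients with symmetric, uniformly elliptic $A^k$. Let $1\le p\le q\le\infty$ and $1\le r\le\infty$.
\begin{itemize}
\item Solutions with data in $X_{p,r}$ take values in $L_q(D)^n$ for $t-s>\Theta$. For $\p_tu=\Delta u+u(t-1)$ this fails at every $t$ with $0<t-s\le\Theta$.
\item If $Y$ satisfies condition \textup{(C)} of Section~\ref{s:ass}, then for every $\widehat T\in(\Theta,T]$ the solution starting at $s=0$ defines a continuous mapping
\[
Y\times X_{p,r}\to C([\widehat T,T],Z_q).
\]
Conversely, \textup{(C)} holds if the solutions depend continuously on the coefficients in the sense of distributions, for all initial times.
\item Condition \textup{(C)} does not involve $d^k$, $c_0$ or $c_1$. It holds, for example, if $A^k$ and just one of $g^k$, $b^k$ are equicontinuous in $x$ in the $L_1$ sense, with no regularity in $t$.
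\item Without \textup{(C)}, every sequence in $Y$ has a subsequence along which the solutions converge, in the same sense, to those of an effective system of the form \eqref{eq:main}.
\end{itemize}
\end{theorem}
See Theorems~\ref{t:time}, \ref{t:main}, \ref{t:eff} and Proposition~\ref{p:suff}. We always have $\Theta\le\lceil N/2\rceil$. For $N=3$, $p=r=2$ and $q=\infty$ we have $\Theta=1$, while $\lceil Nr'\rceil=6$.

Several ingredients are known. Section~\ref{s:scalar} belongs to the theory of parabolic $G$-convergence \cite{CS,ZKO,DM} and uses the oscillating test functions of Murat and Tartar \cite{MT}. It is classical that leading coefficients equicontinuous in $x$ may be averaged in time \cite{CS,ZKO}, and that oscillating first order terms can create a potential \cite{BLP}. Condition (C1) below is the parabolic form of the elliptic condition that the divergences of the coefficients be compact in $H^{-1}$, see \cite{Tar}. Proposition~\ref{p:G} is the classical compactness theorem, adapted to Robin conditions. Fundamental solutions of delay equations in Banach spaces are studied in \cite{Nak}. For the heat equation with a constant delay coefficient, Wang, Yu and Zhang \cite{WYZ} showed, in $L_2$-Sobolev spaces, that each delay gains two derivatives. Lemma~\ref{l:bounds} is an $L_p$--$L_q$ counterpart for measurable coefficients.

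\section{Some notation and basic results}\label{s:not}

Fix $T>0$ and put $Q:=(0,T)\times D$, $\Sigma:=(0,T)\times\p D$. We write $\norm\cdot_p$ for the norm of $L_p(D)$ or $L_p(D)^n$, $\norm\cdot_{p\to q}$ for the corresponding operator norms, and $\norm\cdot_Q$ for the norm of $L_2(Q)$. The conjugate of $p$ is $p'$. An arrow $\wto$ denotes weak convergence, in $L_2(Q)$ unless stated otherwise. An integral with no domain indicated is over $Q$. The history space in $X_{p,r}$ consists of the measurable functions on $(-1,0)\times D$ with finite mixed norm. Thus $X_{p,r}\subset X_{1,1}$.

Let
\[
\WW:=\{v\in L_2((0,T),H^1(D)):\p_tv\in L_2((0,T),H^{-1}(D))\}.
\]
By the Aubin--Lions lemma, bounded subsets of $\WW$ are precompact in $L_{2,\mathrm{loc}}(Q)$. For $v,w\in\WW$ and $\chi\in C_c^\infty(Q)$ we have
\begin{equation}\label{eq:parts}
\langle\p_tv,\chi w\rangle+\langle\p_tw,\chi v\rangle=-\int vw\,\p_t\chi,
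\end{equation}
where the brackets include integration in time.

We extend a vector field $F\in L_2(Q)^N$ by zero, denote by $\hat F$ its unitary Fourier transform in $(t,x)$, and put
\[
[F]^2:=\int_{\RR^{1+N}}\frac{|\xi\cdot\hat F(\tau,\xi)|^2}{1+|\xi|^2+|\tau|}\dd\tau\dd\xi.
\]
This is the squared norm of $\Div F$ in the parabolic Sobolev space of order $-1$. Clearly $[F]\le\norm F_Q$.

\begin{lemma}\label{l:div}
Let $F_m\to0$ weakly-* in $L_\infty(Q)^N$. Then $[F_m]\to0$ if and only if $F_m\cdot\nabla v_m\wto0$ for every bounded sequence $(v_m)$ in $\WW$.
\end{lemma}
\begin{proof}
Let $[F_m]\to0$ and $\chi\in C_c^\infty(Q)$. Since
\[
|\tau|\le(1+|\xi|^2)+\frac{\tau^2}{1+|\xi|^2},
\]
the integrals of $(1+|\xi|^2+|\tau|)|\widehat{\chi v_m}|^2$ are bounded. Hence $\int F_m\cdot\nabla(\chi v_m)\to0$. Also $\int v_mF_m\cdot\nabla\chi\to0$, because $(v_m\nabla\chi)$ is precompact in $L_2$. So $F_m\cdot\nabla v_m\to0$ in distributions, and this sequence is bounded in $L_2(Q)$.

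Conversely, define real functions $v_m$ by $\hat v_m=-i\xi\cdot\hat F_m/(1+|\xi|^2+|\tau|)$. Both $(1+|\xi|^2)^{1/2}|\hat v_m|$ and $|\tau|(1+|\xi|^2)^{-1/2}|\hat v_m|$ are at most $|\hat F_m|$. So the restrictions of $v_m$ to $Q$ are bounded in $\WW$, and $[F_m]^2=\int F_m\cdot\nabla v_m\to0$.
\end{proof}

By \eqref{eq:Theta}, an integer $j\ge0$ satisfies $j\ge\Theta$ exactly when
\begin{equation}\label{eq:good}
j+1>\kappa,\qquad\text{or}\qquad j+1=\kappa\ \text{ and }\ (r=1\text{ or }r\le q<\infty).
\end{equation}
The borderline case of the next lemma uses an interpolation argument known from \cite{Gi}.

\begin{lemma}\label{l:end}
Let $j\ge\Theta$ be an integer. Let $P(\ell)$, $0<\ell<\eta$, be integral operators on $D$ with jointly measurable nonnegative kernels. Assume that $\norm{P(\ell)}_{p\to\tilde q}\le C_0\ell^{j-\sigma(p,\tilde q)}$ for all $\tilde q\in[p,\infty]$. Then
\[
\Bigl\lVert\int_0^\eta P(\ell)f(\ell)\dd\ell\Bigr\rVert_q\le C\eta^{j+1-\kappa}\norm f_{L_r((0,\eta),L_p(D))},
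\]
where $C$ depends only on $C_0,N,j,p,q,r$.
\end{lemma}
\begin{proof}
If $j+1>\kappa$ or $r=1$, use the Minkowski and H\"older inequalities. Otherwise $j+1=\kappa$ and $1<r\le q<\infty$. Then $\sigma=j+1/r'>0$, so $p<q$. Choose $\epsilon>0$ so that the numbers given by $1/q_0=1/q-\epsilon$ and $1/q_1=1/q+\epsilon$ satisfy $p<q_1<q_0<\infty$. For $v=v_0+v_1$,
\[
\norm{P(\ell)^*v}_{p'}\le C_0\ell^{-1/r'-N\epsilon/2}\bigl(\norm{v_0}_{q_0'}+\ell^{N\epsilon}\norm{v_1}_{q_1'}\bigr).
\]
Take the infimum over decompositions and substitute $\lambda=\ell^{N\epsilon}$. With $K$ the $K$-functional of the couple $(L_{q_0'},L_{q_1'})$, we obtain
\[
\int_0^\eta\norm{P(\ell)^*v}_{p'}^{r'}\dd\ell\le C\int_0^\infty\bigl(\lambda^{-1/2}K(\lambda,v)\bigr)^{r'}\frac{\dd\lambda}\lambda\le C\norm v_{q'}^{r'}.
\]
The last step uses that $(L_{q_0'},L_{q_1'})_{1/2,r'}$ is the Lorentz space $L_{q',r'}$ \cite[Thm.~5.3.1]{BL}, which contains $L_{q'}$ because $q'\le r'$. Duality finishes the proof.
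\end{proof}

\section{Assumptions}\label{s:ass}

For each $k$ we fix one of the boundary conditions
\[
u^k=0\qquad\text{or}\qquad(A^k\nabla u^k+g^ku^k)\cdot\nu+d^ku^k=0\qquad\text{on }\p D,
\]
where $\nu$ is the outer normal. In the Dirichlet case $d^k=0$ and all boundary integrals are omitted. A \emph{parameter} is a collection $a=((A^k,g^k,b^k,d^k)_{k=1}^n,c_0,c_1)$, where $c_0,c_1$ are $n\times n$ matrices. The following standing assumptions are (DA1)--(DA4) of \cite{KM}.

\begin{itemize}
\item[\textbf{(A1)}] $D$ is a bounded domain. It is Lipschitz if a Robin condition occurs.
\item[\textbf{(A2)}] $Y$ is a set of parameters with $d^k\ge0$, bounded and weak-* closed in the product of the spaces $L_\infty(Q)$ and $L_\infty(\Sigma)$.
\item[\textbf{(A3)}] The matrices $A^k$ are symmetric, and $A^k\xi\cdot\xi\ge\alpha|\xi|^2$ with one $\alpha>0$ for all $a\in Y$.
\end{itemize}
We give $Y$ the weak-* topology, in which it is compact and metrizable.

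The next condition is not assumed. It only determines the space $Z_\infty$.
\begin{itemize}
\item[\textbf{(R)}] There is $\delta_0>0$ with $|B(x,\rho)\setminus D|\ge\delta_0\rho^N$ for all $x\in\p D$ and $0<\rho\le1$.
\end{itemize}
Put $D_*:=\bar D$ if (R) holds and $D_*:=D$ otherwise. Then $Z_\infty=C(D_*)^n$, with uniform convergence on compact sets.

Let $a_m\to a$ in $Y$. A tilde denotes the difference from the limit, as in $\tilde A_m^k=A_m^k-A^k$. Whatever the boundary condition for $u^k$, let $w_m^k$ be the weak solution of
\begin{equation}\label{eq:w}
\p_tw=\Div(A_m^k\nabla w+\tilde g_m^k)\ \text{ in }Q,\qquad w=0\ \text{ on }\Sigma,\qquad w(0)=0.
\end{equation}
The sequence $(w_m^k)$ is bounded in $\WW$. We say that $(a_m)$ satisfies \textbf{(C)} if, for every $k$,
\begin{itemize}
\item[\textbf{(C1)}] $[\tilde A_m^ke_i]\to0$ for $i=1,\dots,N$, where $e_i$ are the coordinate vectors;
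\item[\textbf{(C2)}] $\tilde b_m^k\cdot\nabla w_m^k\wto0$.
\end{itemize}
We say that $Y$ satisfies (C) if all its convergent sequences do.

\begin{proposition}\label{p:suff}
Condition \textup{(C2)} holds if $[\tilde g_m^k]\to0$ or $[\tilde b_m^k]\to0$. Moreover, if $F_m\to0$ weakly-* in $L_\infty(Q)^N$, then each of the following implies $[F_m]\to0$:
\begin{itemize}
\item[\textup{(i)}] $F_m\to0$ almost everywhere;
\item[\textup{(ii)}] $(\Div F_m)$ is bounded in $L_2(Q)$;
\item[\textup{(iii)}] $\sup_m\norm{F_m(\cdot,\cdot+h)-F_m}_{L_1(\RR^{1+N})}\to0$ as $h\to0$ in $\RR^N$.
\end{itemize}
\end{proposition}
\begin{proof}
If $[\tilde b_m^k]\to0$, apply Lemma~\ref{l:div}. If $[\tilde g_m^k]\to0$, the energy inequality and the same lemma give $\alpha\norm{\nabla w_m^k}_Q^2\le-\int\tilde g_m^k\cdot\nabla w_m^k\to0$.

Case (i) follows from $[F]\le\norm F_Q$. In case (ii), let $(v_m)$ be bounded in $\WW$ and $\chi\in C_c^\infty(Q)$. Then $\Div(\chi F_m)\wto0$, so
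\[
\int\chi F_m\cdot\nabla v_m=-\int v_m\Div(\chi F_m)\to0,
\]
and Lemma~\ref{l:div} applies. In case (iii), mollification in $x$ approximates $F_m$ in $L_2(Q)$, uniformly in $m$, by fields satisfying (ii).
\end{proof}

In particular, (DA5) of \cite{KM} implies (C). Also, if $A^k=I$ and $g^k=0$, then (C) holds while $b^k$, $d^k$, $c_0$ and $c_1$ range over whole balls of $L_\infty$ (with $d^k\ge0$).

\section{Equations with second and first order terms only}\label{s:scalar}

In this section we fix $k$ and omit it. Let $V=H_0^1(D)$ in the Dirichlet case and $V=H^1(D)$ in the Robin case. Put $\mathcal V:=L_2((0,T),V)$, $W:=\{v\in\mathcal V:\p_tv\in\mathcal V^*\}$ and
\[
B_a(u,v):=\int\bigl((A\nabla u+gu)\cdot\nabla v-(b\cdot\nabla u)v\bigr)+\int_\Sigma d\,uv.
\]

\subsection{Weak solutions and their kernels}

In this subsection $A$ need not be symmetric, and a bounded potential may be added to the equation. The constants depend only on $D$, $T$, $\alpha$ and the bound on the coefficients. We use three known facts.

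\begin{itemize}
\item[(F1)] \cite[Chpt.~XVIII]{DL}. For $f\in\mathcal V^*$ there is a unique $u=S_af\in W$ with $u(0)=0$ and $\p_tu+B_a(u,\cdot)=f$, and $\norm u_W\le C\norm f_{\mathcal V^*}$. The homogeneous equation generates an evolution family $U_a(t,s)$ on $L_2(D)$, and Duhamel's formula holds for sources in $L_2(Q)$.
\item[(F2)] \cite[Cor.~7.2]{Dan}. For $1\le p\le q\le\infty$ we have $\norm{U_a(t,s)}_{p\to q}\le M(t-s)^{-\sigma(p,q)}$. The adjoint family solves a backward equation of the same type and obeys the same bounds.
\item[(F3)] \cite[Chpt.~III, Thm.~10.1]{LSU}. Bounded weak solutions of the homogeneous equation are H\"older continuous away from the initial time and from $\p D$. The exponent and the bound depend only on the supremum of the solution, the distances and the data above. Under (R) and the Dirichlet condition this holds up to $\p D$.
\end{itemize}
The embedding $W\subset L_2(Q)$ is compact. In the Robin case so is the trace map $W\to L_2(\Sigma)$, because $\norm v_{L_2(\Sigma)}\le\epsilon\norm{\nabla v}_Q+C_\epsilon\norm v_Q$.

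In the Robin case (F3) also holds up to $\p D$. To see this, flatten the boundary locally by $(x',x_N)\mapsto(x',x_N-\gamma(x'))$, with $\gamma$ Lipschitz. This preserves the class of equations. For $v$ supported in the chart, the new boundary term is
\[
\int_{x_N=0}d(t,x')\,uv\dd x'=-\int_{x_N>0}d(t,x')\,\p_N(uv)\dd x.
\]
It can therefore be absorbed into $g$ and $b$. The even reflection of $u$ then solves an equation of the same class across $\{x_N=0\}$, and the interior estimate applies.

For integers $j\ge0$ put
\[
\Omega_j:=\{(t,x;s,y):0\le s,\ s+j<t\le T,\ x,y\in D_*\}.
\]
We give $C(\Omega_j)$ the topology of uniform convergence on compact sets. Let $\mathcal G$ be the closed set of those $G\in C(\Omega_0)$ for which
\begin{equation}\label{eq:G}
|G|\le M(t-s)^{-N/2},\qquad\int_D|G|\dd x\le M,\qquad\int_D|G|\dd y\le M.
\end{equation}

\begin{proposition}\label{p:ker}
The operators $U_a(t,s)$ have kernels $G_a\in\mathcal G$, and these form a precompact subset of $\mathcal G$. Moreover, $G_{a_m}\to G_a$ if and only if
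\begin{equation}\label{eq:Gconv}
S_{a_m}f\wto S_af\quad\text{in $W$ for every }f\in\mathcal V^*.
\end{equation}
\end{proposition}
\begin{proof}
Fix an intermediate time $\theta$. By (F2), (F3) and the Riesz theorem,
\[
(U_a(t,\theta)v)(x)=(h(t,x),v)_{L_2(D)},\qquad(U_a(\theta,s)^*v)(y)=(h^*(s,y),v)_{L_2(D)}.
\]
Here $h$ and $h^*$ take values in $L_2(D)$. They are bounded and H\"older continuous, uniformly in $a$, on compact subsets of $(\theta,T]\times D_*$ and $[0,\theta)\times D_*$. The kernel of $U_a(t,s)=U_a(t,\theta)U_a(\theta,s)$ is $(h(t,x),h^*(s,y))_{L_2(D)}$. So the kernels are locally equicontinuous on $\Omega_0$. The bounds \eqref{eq:G} follow from (F2), and precompactness from the Arzel\`a--Ascoli theorem.

Suppose that $G_{a_m}\to G^\#$, and let $f,v$ be bounded. By \eqref{eq:G} and dominated convergence, first in $(x,y)$ and then in $(s,t)$,
\[
\int v\,S_{a_m}f\to\int_{\Omega_0}v(t,x)G^\#(t,x;s,y)f(s,y).
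\]
Bounded functions are dense in $\mathcal V^*$, and the operators $S_{a_m}\colon\mathcal V^*\to W$ are uniformly bounded. Hence \eqref{eq:Gconv} holds along this sequence if and only if $G^\#=G_a$. Precompactness gives the stated equivalence.
\end{proof}

\subsection{Continuous dependence of weak solutions}

Let $a_m\to a$ in $Y$, and write $S_m,B_m,S,B$ for $S_{a_m},B_{a_m},S_a,B_a$. By symmetry, the $i$th component of $\tilde A_m\nabla v$ is $\tilde A_me_i\cdot\nabla v$. So Lemma~\ref{l:div} shows that (C1) is equivalent to
\begin{equation}\label{eq:flux}
\tilde A_m\nabla v_m\wto0\quad\text{for every bounded sequence $(v_m)$ in }\WW.
\end{equation}

\begin{lemma}\label{l:pot}
Assume \textup{(C1)} and $\tilde b_m\cdot\nabla w_m\wto\mu$. If $f\in L_2(Q)$ and $u_m:=S_mf\wto u$ in $W$, then $\mu u\in L_2(Q)$ and $u=S(f+\mu u)$.
\end{lemma}
\begin{proof}
By \eqref{eq:flux} and the compact embeddings, $A_m\nabla u_m\wto A\nabla u$ and $g_mu_m\wto gu$. Likewise $d_mu_m\wto du$ in $L_2(\Sigma)$. The sequence $\tilde b_m\cdot\nabla u_m$ is bounded in $L_2(Q)$, so it remains to show that it tends to $\mu u$ in distributions.

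Let $z_m$ solve
\[
-\p_tz_m=\Div(A_m\nabla z_m-\tilde b_m),\qquad z_m=0\ \text{ on }\Sigma,\qquad z_m(T)=0.
\]
By \eqref{eq:flux}, every weak limit point $z$ of $(z_m)$ solves $-\p_tz=\Div(A\nabla z)$ with zero data. Hence $z_m\to0$ in $L_2(Q)$, $\nabla z_m\wto0$ and $A_m\nabla z_m\wto0$.

Let $(v_m)$ be bounded in $\WW$ and satisfy $\p_tv_m=\Div(A_m\nabla v_m+F_m)+h_m$, with $F_m$ and $h_m$ bounded in $L_2(Q)$. For $\chi\in C_c^\infty(Q)$ the two equations give
\begin{align*}
\langle\p_tv_m,\chi z_m\rangle&=-\int\chi(A_m\nabla v_m+F_m)\cdot\nabla z_m+o(1),\\
\langle\p_tz_m,\chi v_m\rangle&=\int\chi(A_m\nabla z_m-\tilde b_m)\cdot\nabla v_m+o(1).
\end{align*}
In the first line we used $z_m\to0$. In the second we used $A_m\nabla z_m-\tilde b_m\wto0$ and the precompactness of $(v_m\nabla\chi)$. By \eqref{eq:parts} the sum of the left-hand sides tends to zero. Therefore
\begin{equation}\label{eq:dual}
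\tilde b_m\cdot\nabla v_m+F_m\cdot\nabla z_m\to0\quad\text{in distributions.}
\end{equation}
Taking $v_m=w_m$ and $F_m=\tilde g_m$ gives $\tilde g_m\cdot\nabla z_m\wto-\mu$, and so $g_m\cdot\nabla z_m\wto-\mu$. Now take $v_m=u_m$, $F_m=g_mu_m$ and $h_m=b_m\cdot\nabla u_m+f$. Since $u_m\to u$ in $L_2(Q)$, \eqref{eq:dual} gives $\tilde b_m\cdot\nabla u_m\to\mu u$.
\end{proof}

\begin{theorem}\label{t:scalar}
Let $a_m\to a$ in $Y$. Then $G_{a_m}\to G_a$ if and only if \textup{(C1)} and \textup{(C2)} hold.
\end{theorem}
\begin{proof}
Assume (C1) and (C2). By Lemma~\ref{l:pot} with $\mu=0$, for $f\in L_2(Q)$ the only weak limit point of $(S_mf)$ is $Sf$. This gives \eqref{eq:Gconv} by density, and Proposition~\ref{p:ker} applies.

Conversely, assume \eqref{eq:Gconv}.

\emph{Step 1.} Fix $\varphi\in C_c^\infty(Q)$ and put $f:=\p_t\varphi+B(\varphi,\cdot)$, so that $Sf=\varphi$. Then $y_m:=S_mf-\varphi$ tends to zero weakly in $W$ and strongly in $L_2(Q)$. For $v\in\mathcal V$,
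\begin{equation}\label{eq:y}
\langle\p_ty_m,v\rangle+B_m(y_m,v)=-\int(\tilde A_m\nabla\varphi+\tilde g_m\varphi)\cdot\nabla v+\int(\tilde b_m\cdot\nabla\varphi)v.
\end{equation}
The choice $v=\varphi$ gives
\[
\int A_m\nabla y_m\cdot\nabla\varphi=\int\varphi\,b_m\cdot\nabla y_m+o(1).
\]
Next choose $v=y_m$, and use $\langle\p_ty_m,y_m\rangle\ge0$, $d_m\ge0$ and $\nabla y_m\wto0$. With the symmetry of $A_m$ and the last display, we get
\[
\alpha\norm{\nabla y_m}_Q^2\le-\int(A_m\nabla\varphi+g_m\varphi)\cdot\nabla y_m+o(1)=-\int\varphi(b_m+g_m)\cdot\nabla y_m+o(1).
\]
Consequently, with $C$ independent of $\varphi$,
\begin{equation}\label{eq:ybound}
\limsup_m\norm{\nabla y_m}_Q\le C\norm\varphi_Q.
\end{equation}
The point is that $\nabla\varphi$ does not appear on the right.

\emph{Step 2.} We prove \eqref{eq:flux}. Let $(v_m)$ be bounded in $\WW$, and suppose that $\tilde A_m\nabla v_m\wto h$ along a subsequence. For fixed $v$ we have $\tilde A_m\nabla v\wto0$. So, after passing to a further subsequence and subtracting a weak limit, we may assume that $v_m\to0$ in $L_{2,\mathrm{loc}}(Q)$. Since $D$ is bounded, we can write $\p_tv_m=\Div F_m$ with $F_m$ bounded in $L_2(Q)$.

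Let $\chi\in C_c^\infty(Q)$ with $|\chi|\le1$. By \eqref{eq:parts},
\[
\langle\p_ty_m,\chi v_m\rangle=\int\chi F_m\cdot\nabla y_m+o(1).
\]
Thus \eqref{eq:y} with $v=\chi v_m$ becomes
\[
\int\chi\,\tilde A_m\nabla v_m\cdot\nabla\varphi=-\int\chi(F_m+A_m\nabla v_m)\cdot\nabla y_m-\int\chi\varphi\,\tilde g_m\cdot\nabla v_m+o(1).
\]
By \eqref{eq:ybound}, $|\int\chi\,h\cdot\nabla\varphi|\le C\norm\varphi_Q$, with $C$ independent of $\chi$ and $\varphi$. Hence
\[
\norm{h\cdot\nabla\varphi}_{L_1(Q)}\le C\norm\varphi_Q\qquad\text{for all }\varphi\in C_c^\infty(Q).
\]
Apply this to $\epsilon\psi\sin(x_i/\epsilon)$ and to $\epsilon\psi\cos(x_i/\epsilon)$, where $\psi\in C_c^\infty(Q)$. Since $|\sin|+|\cos|\ge1$, we obtain $\norm{\psi h_i}_{L_1(Q)}=O(\epsilon)$. So $h=0$, and (C1) holds.

\emph{Step 3.} Let $\mu$ be a weak limit point of $\tilde b_m\cdot\nabla w_m$. By Lemma~\ref{l:pot}, $Sf=S(f+\mu Sf)$, that is, $\mu Sf=0$, for all $f\in L_2(Q)$. The closure of $S(L_2(Q))$ in $L_2(Q)$ contains $S(\mathcal V^*)$, hence $C_c^\infty(Q)$. Therefore $\mu=0$, and (C2) holds.
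\end{proof}

\subsection{Limits in the absence of (C)}

\begin{proposition}\label{p:G}
Let $a_m\to a$ in $Y$. A subsequence of $(G_{a_m})$ converges to the kernel of an equation with bounded coefficients $(A^\#,g^\#,b^\#,d)$ and a bounded potential $\mu$. The matrix $A^\#$ is uniformly elliptic, but need not be symmetric.
\end{proposition}
\begin{proof}
We follow \cite{MT,ZKO}. Multiplying the solutions by $e^{-\lambda t}$, we may replace $B_m$ by
\[
\int E_m\mathcal Du\cdot\mathcal Dv+\int_\Sigma d_muv,\qquad\mathcal Du:=(\nabla u,u),\quad E_m:=\begin{pmatrix}A_m&g_m\\-b_m^{\top}&\lambda\end{pmatrix}.
\]
For large $\lambda$ there is $\gamma>0$ with $E_m\xi\cdot\xi\ge\gamma(|\xi|^2+|E_m\xi|^2)$ for all $\xi\in\RR^{N+1}$. By separability, along a subsequence, $S_mf\wto\bar Sf$ in $W$ and $E_m\mathcal DS_mf\wto Rf$ for every $f\in\mathcal V^*$. The operators $\bar S$ and $R$ are bounded and linear, and
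\begin{equation}\label{eq:lim}
\langle\p_t\bar Sf,v\rangle+\int Rf\cdot\mathcal Dv+\int_\Sigma d\,(\bar Sf)v=\langle f,v\rangle,\qquad v\in\mathcal V.
\end{equation}
For $u_m=S_mf$ and $\chi\in C_c^\infty(Q)$, testing with $\chi u_m$ gives
\[
\int\chi E_m\mathcal Du_m\cdot\mathcal Du_m=\langle f,\chi u_m\rangle+\frac12\int u_m^2\p_t\chi-\int u_mE_m\mathcal Du_m\cdot(\nabla\chi,0).
\]
By \eqref{eq:lim} with $v=\chi\bar Sf$, the right-hand side tends to $\int\chi Rf\cdot\mathcal D\bar Sf$. Weak lower semicontinuity now yields
\begin{equation}\label{eq:pw}
Rf\cdot\mathcal D\bar Sf\ge\gamma\bigl(|\mathcal D\bar Sf|^2+|Rf|^2\bigr)\quad\text{a.e. in }Q.
\end{equation}

The range of $\bar S$ is dense in $\mathcal V$. Indeed, if $f\in\mathcal V^*$ annihilates it, then $\gamma\norm{\mathcal DS_mf}_Q^2\le\langle f,S_mf\rangle\to0$. So $\bar Sf=0$ and $Rf=0$, and $f=0$ by \eqref{eq:lim}.

Let $f$ run through a countable dense subspace of $\mathcal V^*$ over the rationals. The space $\mathcal V$ contains functions equal to $1$ or to $x_i$ on any given compact subset of $Q$. So the vectors $\mathcal D\bar Sf(t,x)$ span $\RR^{N+1}$ for a.e.\ $(t,x)$. By \eqref{eq:pw}, the assignment $\mathcal D\bar Sf(t,x)\mapsto Rf(t,x)$ is well defined, and it extends to a measurable matrix $E^\#(t,x)$ with $E^\#\xi\cdot\xi\ge\gamma(|\xi|^2+|E^\#\xi|^2)$. By continuity $Rf=E^\#\mathcal D\bar Sf$ for all $f$. Denote the blocks of $E^\#$ by $A^\#$, $g^\#$, $-(b^\#)^\top$ and $\lambda-\mu$. Then \eqref{eq:lim} and Proposition~\ref{p:ker} give the claim.
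\end{proof}

\section{Mild Solutions}\label{s:mild}

From now on $G$ is a diagonal $n\times n$ matrix with entries in $\mathcal G$, extended by zero for $t\le s$. The operator with kernel $G(t,\cdot\,;s,\cdot)$ is $U(t,s)$. The matrices $c_0,c_1$ range over a fixed bounded subset of $L_\infty$ and are extended by zero in time. Constants are uniform in $G$, $c_0$ and $c_1$. For $a\in Y$ we take for $G$ the matrix $G_a$ formed by the kernels of the $n$ uncoupled equations.

\subsection{Existence and representation of mild solutions}

\begin{definition}
Let $u_0=(u_0^{(1)},u_0^{(2)})\in X_{1,1}$. A \emph{mild solution} is a bounded measurable function $u\colon(s,T]\to L_1(D)^n$ such that
\begin{equation}\label{eq:mild}
u(t)=U(t,s)u_0^{(1)}+\int_s^tU(t,\zeta)\bigl(c_0(\zeta)u(\zeta)+c_1(\zeta)u(\zeta-1)\bigr)\dd\zeta
\end{equation}
for all $t\in(s,T]$, where $u(s+\tau):=u_0^{(2)}(\tau)$ for $-1<\tau<0$. For $a\in Y$ it is denoted by $u(t;s,a,u_0)$.
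\end{definition}
The mild $L_p$-solutions of \cite{KM} satisfy this definition.

Let $\iota=(\iota_1,\dots,\iota_k)\in\{0,1\}^k$ be a word of length $k\ge0$, and let $|\iota|:=\sum\iota_i$. Put $(\zeta_0,z_0):=(s,y)$, $(\zeta_{k+1},z_{k+1}):=(t,x)$ and $\iota_{k+1}:=0$. For $0\le i\le k$ write
\[
\ell_i:=\zeta_{i+1}-\iota_{i+1}-\zeta_i,\qquad G_{(i)}:=G(\zeta_{i+1}-\iota_{i+1},z_{i+1};\zeta_i,z_i).
\]
Define
\begin{equation}\label{eq:word}
\Gamma_\iota(t,x;s,y):=\int_{Q^k}G_{(k)}\,c_{\iota_k}(\zeta_k,z_k)\,G_{(k-1)}\cdots c_{\iota_1}(\zeta_1,z_1)\,G_{(0)}\dd\zeta\dd z.
\end{equation}
For the empty word this is $G$. Finally, let $\Gamma^j:=\sum_{|\iota|=j}\Gamma_\iota$, and let $\Phi^j(t,s)$ be the operator with this kernel. It collects the terms with exactly $j$ delays.

\begin{lemma}\label{l:bounds}
Put $\ell:=t-s-j$. The kernel $\Gamma^j$ vanishes if $\ell\le0$. If $\ell>0$, then $|\Gamma^j|\le C\ell^{j-N/2}$ and
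\begin{equation}\label{eq:Phi}
\norm{\Phi^j(t,s)}_{p\to q}\le C\ell^{j-\sigma(p,q)},\qquad1\le p\le q\le\infty.
\end{equation}
The operator with kernel $|\Gamma^j|$ obeys the same bound. The series for $\Gamma^j$ converges uniformly in all variables and in $G,c_0,c_1$ when $\ell$ is bounded away from zero.
\end{lemma}
\begin{proof}
Let $\iota$ have length $k$ and $|\iota|=j$. The integrand in \eqref{eq:word} vanishes unless all $\ell_i$ are positive. Since $\sum_i\ell_i=\ell$, the relevant $\zeta$ fill a simplex of volume $\ell^k/k!$. For each such $\zeta$ there is an $i$ with $\ell_i\ge\ell/(k+1)$.

Estimate this one factor $G_{(i)}$ by the first bound in \eqref{eq:G}. Then integrate $G_{(i+1)},\dots,G_{(k)}$ successively in $z_{i+1},\dots,z_k$, and $G_{(i-1)},\dots,G_{(0)}$ successively in $z_i,\dots,z_1$. The other two bounds in \eqref{eq:G} give
\begin{equation}\label{eq:long}
\int_{D^k}\prod_{i=0}^k|G_{(i)}|\dd z\le C^{k+1}(k+1)^{N/2}\ell^{-N/2}.
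\end{equation}
If we also integrate in $x$, or in $y$, every factor can be integrated, and the result is at most $C^{k+1}$. Therefore
\[
|\Gamma_\iota|\le\frac{C^{k+1}(k+1)^{N/2}}{k!}\,\ell^{k-N/2},\qquad\int_D|\Gamma_\iota|\dd x,\ \int_D|\Gamma_\iota|\dd y\le\frac{C^{k+1}}{k!}\,\ell^k.
\]
There are at most $2^k$ words of length $k$, and $k\ge j$. Summation gives the uniform convergence, the pointwise bound, and \eqref{eq:Phi} for $(p,q)=(1,1)$, $(\infty,\infty)$ and $(1,\infty)$. The Riesz--Thorin theorem gives the other pairs.
\end{proof}

\begin{proposition}\label{p:rep}
For every $u_0\in X_{1,1}$ there is a unique mild solution. It equals
\begin{equation}\label{eq:rep}
\begin{aligned}
u(t)&=\sum_{0\le j<T}\bigl(\Phi^j(t,s)u_0^{(1)}+H^j(t,s)\bigr),\\
H^j(t,s)&:=\int_{-1}^0\Phi^j(t,s+1+\tau)\,c_1(s+1+\tau)\,u_0^{(2)}(\tau)\dd\tau.
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
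Let $\mathcal Ku$ be the integral in \eqref{eq:mild}, computed with zero history. Then \eqref{eq:mild} reads $u=h+\mathcal Ku$, where
\[
h(t)=U(t,s)u_0^{(1)}+\int_s^{s+1}U(t,\zeta)c_1(\zeta)u_0^{(2)}(\zeta-s-1)\dd\zeta.
\]
The function $h$ is bounded in $L_1(D)^n$. On such functions $\norm{\mathcal K^k}\le(CT)^k/k!$, so $u=\sum_k\mathcal K^kh$ is the unique solution. By Fubini's theorem, $\mathcal K^kh$ is obtained from $h$ by replacing $G$ with the sum of $\Gamma_\iota$ over the words of length $k$. Regrouping by $|\iota|$ gives \eqref{eq:rep}.
\end{proof}

\subsection{Regularizing action of the solution operator}

\begin{theorem}\label{t:time}
Let $1\le p\le q\le\infty$ and $1\le r\le\infty$.
\begin{itemize}
\item[\textup{(i)}] For each $\eta>0$ there is $C_\eta$ such that $\norm{u(t)}_q\le C_\eta\norm{u_0}_{X_{p,r}}$ whenever $t-s\ge\Theta+\eta$.
\item[\textup{(ii)}] Consider $\p_tu=\Delta u+u(t-1)$ with the Dirichlet condition on any $D$, and $s=0$. For each $t\in(0,\Theta]$ there is $u_0\in X_{p,r}$ with $u(t)\notin L_{q,\mathrm{loc}}(D)$.
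\end{itemize}
\end{theorem}
\begin{proof}
(i) We first observe that
\begin{equation}\label{eq:strict}
j>\sigma\quad\text{for every }j\ge\Theta+1.
\end{equation}
Indeed, $\Theta+1\ge\kappa=\sigma+1/r$, and by \eqref{eq:good} equality forces $r<\infty$.

Consider $\Phi^j(t,s)u_0^{(1)}$. If $j\le\Theta$, then $t-s-j\ge\eta$. If $j\ge\Theta+1$, the exponent in \eqref{eq:Phi} is positive. In both cases \eqref{eq:Phi} gives the required bound.

In $H^j$ use the variable $\ell=t-s-1-\tau-j$. If $j\le\Theta-1$, then $\ell\ge\eta$ for all $\tau\in(-1,0)$, and \eqref{eq:Phi} suffices again. If $j\ge\Theta$, apply Lemma~\ref{l:end} to the kernels $|\Gamma^j|$.

(ii) Here $c_0=0$ and $c_1=1$. By \eqref{eq:word} and the semigroup property,
\[
\Phi^j(t,\zeta)=\frac{\ell^j}{j!}e^{\ell\Delta},\qquad\ell=t-\zeta-j>0.
\]
Let $J$ be the integer with $J<t\le J+1$. Then $J\le\Theta-1$, so $J$ violates \eqref{eq:good}. Fix $x_0\in D$ and put $B_i:=B(x_0,2^{-i})$ and $I_i:=(4^{-i-1},4^{-i})$. We use only indices $i\ge i_0\ge1$, where $\bar B_{i_0-1}\subset D$ and $4^{-i_0}<t-J$. Comparison with the Dirichlet problem in $B_{i-1}$, together with scaling, gives
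\[
e^{\ell\Delta}\mathbf 1_{B_i}\ge c\,\mathbf 1_{B_i}\qquad\text{for }\ell\in I_i,
\]
with $c>0$ independent of $i$.

Let $(\beta_i)$ be nonnegative and $r$-summable (bounded if $r=\infty$). Put
\[
f(\ell):=\sum_i\beta_i4^{i/r}2^{iN/p}\,\mathbf 1_{I_i}(\ell)\,\mathbf 1_{B_i},\qquad u_0^{(1)}:=0,\qquad u_0^{(2)}(\tau):=f(t-J-1-\tau).
\]
Then $u_0\in X_{p,r}$. All terms of \eqref{eq:rep} are nonnegative, so
\[
u(t)\ge\int_0^{t-J}\frac{\ell^J}{J!}e^{\ell\Delta}f(\ell)\dd\ell\ge c'\sum_i\beta_i'\,2^{iN/q}\,\mathbf 1_{B_i},\qquad\beta_i':=\beta_i4^{i(\kappa-J-1)}.
\]
If $q<\infty$, integrating over the annuli $B_i\setminus B_{i+1}$ shows that $u(t)\notin L_q(B_{i_0})$ when $\sum(\beta_i')^q=\infty$. If $q=\infty$, the same conclusion holds when $\sum\beta_i'=\infty$.

Condition \eqref{eq:good} can fail in three ways, and in each there is a suitable sequence:
\begin{itemize}
\item if $J+1<\kappa$, take $\beta_i=i^{-2}$;
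\item if $J+1=\kappa$ and $q<r$, take $\beta_i=i^{-1/q}$;
\item if $J+1=\kappa$, $q=\infty$ and $r>1$, take $\beta_i=i^{-1}$.\qedhere
\end{itemize}
\end{proof}

Part (ii) also shows that the hypothesis $T>2$ in \cite[Thm.~5.1]{KM} must, in high dimensions, be read as ``$T$ sufficiently large'', as it is in \cite[Thm.~1.1]{KM}.

\subsection{Continuous dependence}

In the next two statements we assume that
\begin{equation}\label{eq:hyp}
G_m\to G\ \text{ in }C(\Omega_0),\qquad c_{0,m}\to c_0\ \text{ and }\ c_{1,m}\to c_1\ \text{ weakly-*}.
\end{equation}
The subscript $m$ marks the objects built from $(G_m,c_{0,m},c_{1,m})$.

\begin{lemma}\label{l:conv}
If $(t_m,x_m;s_m,y_m)\to(t,x;s,y)$ in $\Omega_j$, then
\[
\Gamma_m^j(t_m,x_m;s_m,y_m)\to\Gamma^j(t,x;s,y).
\]
\end{lemma}
\begin{proof}
By the uniform convergence in Lemma~\ref{l:bounds}, it is enough to treat one word $\iota$, of length $k\ge1$. Each entry of \eqref{eq:word} is a finite sum of integrals $\int_{Q^k}P_m\Pi_m$. Here $P_m$ is a product of $k+1$ scalar kernels, and $\Pi_m$ is a product of $k$ entries of $c_{0,m}$ and $c_{1,m}$.

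The factors of $\Pi_m$ depend on \emph{different} variables $(\zeta_i,z_i)$. Linear combinations of tensor products are dense in $L_1(Q^k)$. Hence $\Pi_m$ converges weakly-* in $L_\infty(Q^k)$ to the product $\Pi$ of the limits.

For a.e.\ $\zeta$ none of the limiting $\ell_i$ is zero. For such $\zeta$, the functions $P_m(\zeta,\cdot)$ converge pointwise on $D^k$ to the corresponding product $P(\zeta,\cdot)$, and are eventually uniformly bounded. So they converge in $L_1(D^k)$. By \eqref{eq:long}, their $L_1(D^k)$-norms are bounded uniformly in $\zeta$ and in large $m$. Thus $P_m\to P$ in $L_1(Q^k)$, and $\int_{Q^k}P_m\Pi_m\to\int_{Q^k}P\Pi$.
\end{proof}

\begin{proposition}\label{p:conv}
Let $1\le p\le q\le\infty$ and $1\le r\le\infty$. Let $u_{0,m}\to u_0$ in $X_{p,r}$, and let $(s_m,t_m)\to(s,t)$ with $t-s>\Theta$. Then the mild solutions with initial times $s_m$ and $s$ satisfy $u_m(t_m)\to u(t)$ in $Z_q$.
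\end{proposition}
\begin{proof}
Say that functions $f_m$ on $D_*$ converge to $f$ \emph{continuously} if they are eventually uniformly bounded and $f_m(x_m)\to f(x)$ whenever $x_m\to x$ in $D_*$. Then $f$ is continuous, and the convergence is uniform on compact subsets of $D_*$ and holds in $L_q$ for $q<\infty$.

We show that each term of \eqref{eq:rep} converges continuously, up to an error that is arbitrarily small in $L_q$. Applied to constant sequences, this also shows that the solutions take values in $Z_q$. By Theorem~\ref{t:time}(i) we may assume $u_{0,m}=u_0$.

\emph{The initial value.} If $t-s>j$, then $\Phi_m^j(t_m,s_m)u_0^{(1)}$ converges continuously to $\Phi^j(t,s)u_0^{(1)}$, by Lemmas~\ref{l:bounds} and~\ref{l:conv} and dominated convergence. If $t-s\le j$, then $\Phi^j(t,s)=0$ and $j\ge\Theta+1$. In that case $\norm{\Phi_m^j(t_m,s_m)}_{p\to q}\to0$ by \eqref{eq:Phi} and \eqref{eq:strict}.

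\emph{The history.} Put $\ell(\tau):=t-s-1-\tau-j$, and define $\ell_m(\tau)$ likewise. Fix $\eta>0$, and take $m$ so large that $|\ell_m-\ell|<\eta/2$. Split $(-1,0)$ into three sets.

Where $\ell\le-\eta$, the integrands in $H_m^j$ and $H^j$ vanish.

Where $\ell\ge\eta$, the kernels are uniformly bounded. So for $x_m\to x$ Lemma~\ref{l:conv} gives
\[
\Gamma_m^j(t_m,x_m;s_m+1+\tau,y)\,|u_0^{(2)}(\tau,y)|\to\Gamma^j(t,x;s+1+\tau,y)\,|u_0^{(2)}(\tau,y)|
\]
in $L_1$ with respect to $(\tau,y)$. Since translation is continuous in $L_1$, the functions $c_{1,m}(s_m+1+\cdot)$ tend weakly-* to $c_1(s+1+\cdot)$. This remains true after multiplication by the fixed bounded field $u_0^{(2)}/|u_0^{(2)}|$, defined as zero where $u_0^{(2)}=0$. Hence this part of $H_m^j(t_m,s_m)$ converges continuously to the same part of $H^j(t,s)$.

There remains $I_\eta:=\{\tau\in(-1,0):|\ell(\tau)|<\eta\}$. If $j\le\Theta-1$, then $\ell>t-s-\Theta>0$, so $I_\eta$ is empty for small $\eta$. If $j\ge\Theta$, Lemma~\ref{l:end} bounds the $L_q$-norm of the contribution of $I_\eta$, both to $H_m^j$ and to $H^j$, by
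\[
C(2\eta)^{j+1-\kappa}\norm{u_0^{(2)}}_{L_r(I_\eta,L_p(D)^n)}.
\]
This tends to zero with $\eta$, because by \eqref{eq:good} either $j+1>\kappa$, or $j+1=\kappa$ and $r<\infty$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Assume \textup{(A1)--(A3)}. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $Y$ satisfies \textup{(C)}.
\item[\textup{(b)}] For all $1\le p\le q\le\infty$ and $1\le r\le\infty$, the mapping
\[
(a,s,t,u_0)\mapsto u(t;s,a,u_0)\in Z_q
\]
is continuous on $Y\times\{(s,t)\in[0,T]^2:t-s>\Theta\}\times X_{p,r}$.
\item[\textup{(c)}] Whenever $0<t-s\le1$ and $v,w\in C_c^\infty(D)^n$, the function
\[
a\mapsto\int_Du(t;s,a,(v,0))\cdot w\dd x
\]
is continuous on $Y$.
\end{itemize}
If they hold, then for every $\widehat T\in(\Theta,T]$ the mapping
\[
\bigl[\,Y\times X_{p,r}\ni(a,u_0)\mapsto u(\cdot\,;0,a,u_0)\in C([\widehat T,T],Z_q)\,\bigr]
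\]
is continuous.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). If $a_m\to a$, then \eqref{eq:hyp} holds by Theorem~\ref{t:scalar}. Apply Proposition~\ref{p:conv}.

(b)$\Rightarrow$(c). Take $p=q=r=2$, for which $\Theta=0$.

(c)$\Rightarrow$(a). Let $a_m\to a$. By Proposition~\ref{p:ker} and Theorem~\ref{t:scalar}, it suffices to show that every limit point $G^\#$ of $(G_{a_m})$ equals $G_a$. Let $U^\#,\Phi^{0,\#}$ be built from $(G^\#,c_0)$, and $U,\Phi^0$ from $(G_a,c_0)$.

For $t-s\le1$, formula \eqref{eq:rep} gives $u(t;s,a,(v,0))=\Phi^0(t,s)v$. So (c) and Proposition~\ref{p:conv} imply $\Phi^{0,\#}(t,s)=\Phi^0(t,s)$ for $t-s\le1$. Subtracting the two equations \eqref{eq:mild}, we find that $E:=U^\#-U$ satisfies
\[
E(t,s)=-\int_s^tE(t,\zeta)\,c_0(\zeta)\,\Phi^0(\zeta,s)\dd\zeta,\qquad0<t-s\le1.
\]
Iteration gives $\norm{E(t,s)}_{2\to2}\le C^{k+1}(t-s)^k/k!$ for every $k$. Hence $E(t,s)=0$ for $t-s\le1$. The identity $U^\#(t,s)=U^\#(t,\theta)U^\#(\theta,s)$ is inherited from $G_{a_m}$ by bounded convergence. Therefore $U^\#=U$ for all times, and $G^\#=G_a$.

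The last assertion follows from (b), because $[\widehat T,T]$ is compact.
\end{proof}

\begin{theorem}\label{t:eff}
Assume only \textup{(A1)--(A3)}, and let $a_m\to a$ in $Y$. There are a subsequence and a bounded, uniformly elliptic parameter $a^\#$, whose leading matrices need not be symmetric, with the following properties.
\begin{itemize}
\item[\textup{(i)}] The coefficients $d^k$, $c_1$ and the off-diagonal entries of $c_0$ are the same for $a^\#$ as for $a$.
\item[\textup{(ii)}] For all exponents, times and data as in Proposition~\ref{p:conv},
\[
u(t_m;s_m,a_m,u_{0,m})\to u(t;s,a^\#,u_0)\quad\text{in }Z_q.
\]
\end{itemize}
\end{theorem}
\begin{proof}
Apply Proposition~\ref{p:G} to each of the $n$ equations. This gives a limit kernel $G^\#$ and potentials $\mu^1,\dots,\mu^n$. Form $a^\#$ from the coefficients found there, from $c_0+\diag(\mu^1,\dots,\mu^n)$, and from $c_1$.

By Proposition~\ref{p:conv}, the solutions converge to the mild solution built from $(G^\#,c_0,c_1)$. For $u_0\in X_{2,2}$, the weak solution of the system with parameter $a^\#$ satisfies Duhamel's formula whether the potentials are placed in the evolution family or in the source. So the limit equals $u(t;s,a^\#,u_0)$. Both sides are bounded operators from $X_{1,1}$ to $L_1(D)^n$, so the equality extends to all $u_0$ by density.
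\end{proof}

\subsection{Examples}

In these examples $n=1$, the boundary condition is Dirichlet, and the coefficients not mentioned are zero.

\begin{example}[Both parts of (C) can fail]
For $A_m=(2+\cos mx_1)I$, condition (C1) fails. To see this, take $v_m=m^{-1}\sin mx_1$ in Lemma~\ref{l:div}.

Now let $A_m=I$ and $g_m=b_m=\cos(mx_1)e_1$. Then (C1) holds, and $g_m,b_m\to0$ weakly-*. By \eqref{eq:w}, the functions $w_m+m^{-1}\sin mx_1$ solve the heat equation, and they tend to zero in $L_2(Q)$. So their gradients tend to zero locally in $Q$, and $\tilde b_m\cdot\nabla w_m\wto-\frac12$. Thus (C2) fails. By Lemma~\ref{l:pot} and Propositions~\ref{p:ker} and~\ref{p:conv}, the solutions converge to those of $\p_tu=\Delta u-\frac12u$, although the coefficients converge to those of the heat equation.
\end{example}

\begin{example}[On irregular domains $Z_\infty$ cannot be replaced by $L_\infty(D)$]
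Let $N=3$. Let $\psi$ be the first Dirichlet eigenfunction of the unit ball $B$, with $\psi(0)=1$ and eigenvalue $\lambda$. For $i\ge1$ put $x_i:=2^{-i-1}e_1$ and $\rho_i:=\delta4^{-i-2}$, where $\delta:=e^{-\lambda T}$. Let
\[
D:=B\setminus\Bigl(\{0\}\cup\bigcup_i\bar B(x_i,\rho_i)\Bigr),\qquad A_m:=(1+\mathbf 1_{B(x_m,2\rho_m)})I.
\]
Then $A_m\to I$ almost everywhere, so even (DA5) holds. Let $u_m$ and $u$ be the solutions for $A_m$ and $I$ with initial value $\psi$. They take values in $[0,1]$, and the maximum principle gives
\begin{equation}\label{eq:sub}
u(t,x)\ge e^{-\lambda t}\psi(x)-\sum_i\frac{\rho_i}{|x-x_i|}.
\end{equation}

Suppose that $u_m\to u$ uniformly on $[\widehat T,T]\times D$, and fix $t_1\in(\widehat T,T)$. Rescale both $u_m$ and $u$ by $(t,x)=(t_1+\rho_m^2\tau,\,x_m+\rho_my)$. By Caccioppoli's inequality, along a subsequence the two rescaled sequences converge locally weakly, together with their gradients, to a common limit $v$ on $\RR\times\{|y|>1\}$. This limit vanishes on $\{|y|=1\}$ and solves both
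\[
\p_\tau v=\Delta v\qquad\text{and}\qquad\p_\tau v=\Div\bigl((1+\mathbf 1_{\{|y|<2\}})\nabla v\bigr).
\]
Subtract these equations and test with $v$ times a cut-off function equal to a function of $\tau$ alone for $|y|\le2$. This shows that $\nabla v=0$, and hence $v=0$, for $1<|y|<2$. Solutions of the heat equation are analytic in $y$, so $v\equiv0$.

On the other hand, for fixed $y$ and large $m$ we have $|x-x_i|\ge2^{-i-3}$ for all $i\ne m$. So \eqref{eq:sub} gives $v\ge\delta/2-1/|y|$, which is a contradiction.
\end{example}

Thus uniform convergence up to the boundary needs some condition on $\p D$. We do not claim that (R) is the weakest one.

\end{document}
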